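# Non-Hermitian superfluid–Mott-insulator transition at fixed spectrum in paired bosonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an imbalance between pair creation and pair annihilation is enough to turn a Mott insulator into a Bose condensate. The result holds for the paired Bose–Hubbard model at finite interaction, with unrestricted occupation, in every dimension $d\ge2$, provided the hopping does not exceed the geometric mean of the two pairing amplitudes. Along the transition path the spectrum is real, gapped and constant, while the condensate fraction of the right ground state rises from zero to values arbitrarily close to one. For the hard-core chain we prove that the imbalance cannot move the phase boundary, even where pseudo-Hermitian symmetry is broken.

---

Zigzag optical lattices have been proposed as a setting for bosons that are created and annihilated in pairs [1]. Li, Wu and Liu [2] made the two processes unequal and predicted a non-Hermitian superfluid–Mott-insulator transition. They treated the hard-core chain, identified its phases from a response function, and tied the transition to the breaking of pseudo-Hermitian symmetry. Higher dimensions were left open.

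However, a response function does not establish condensation, and related work does not settle whether such a transition exists. The spectrum of the imbalanced chain was found in Ref. [3], and Luo and Meden [4] recently analyzed its spin correlations for opposite pairing amplitudes. Condensation of soft-core paired bosons has been studied in mean-field theory [5]. The rigorous condensate–Mott transition of Aizenman *et al.* [6] concerns Hermitian hard-core bosons at half filling. The closest mechanism is due to Matsumoto *et al.* [7], who showed in a solvable toric code that a similarity transformation can drive a transition without closing the gap.

In this Letter we prove that this mechanism produces a superfluid–Mott-insulator transition in the model of Ref. [2], at finite interaction and in every dimension $d\ge2$. To our knowledge this is the first proof of the transition. We also determine where the hard-core chain is ordered, which corrects the phase diagram of Ref. [2].

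***Non-Hermitian paired bosons.—*** On the torus $(\mathbb Z/L\mathbb Z)^d$, with $V=L^d$ sites and $L\ge4$ a power of two, let

$$
H=\sum_i v(n_i)-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+b_j^\dagger b_i)-\Delta P^\dagger-\gamma P, \tag{1}
$$

$$
v(n)=\tfrac U2n(n-1)-\mu n,\qquad P=\sum_{\langle ij\rangle}b_ib_j,\qquad N=\sum_i n_i ,
$$

with $U,t,\Delta>0$. Following Ref. [2], we take expectation values in a right eigenvector: $\langle A\rangle=\langle\psi|A|\psi\rangle/\langle\psi|\psi\rangle$. Pairing reduces the $U(1)$ symmetry to $\mathbb Z_2$, so "superfluid" here means off-diagonal long-range order.

***Pseudo-Hermitian symmetry.—*** For $\gamma>0$ put $g=\sqrt{\Delta\gamma}$, and let $H_g$ be the Hermitian model with both pairing amplitudes equal to $g$. Then

$$
H=SH_gS^{-1},\qquad S=(\Delta/g)^{N/2}. \tag{2}
$$

Thus $H$ is pseudo-Hermitian with positive metric $S^{-2}$, and at fixed $g$ its spectrum does not depend on $\Delta$. By the Perron–Frobenius theorem, $H_g$ has a unique normalized lowest state $\Omega$ with even $N$, whose amplitudes are positive. We call $\psi=S\Omega$ the right ground state.

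***Superfluid–Mott-insulator transition.—***

**Theorem 1.** *Let $d\ge2$ and $\gamma>0$.*

*(a) Let $U(n_0-1)<\mu<Un_0$ for an integer $n_0\ge1$, and let $\varepsilon>0$. There are $\lambda,C>0$ with the following properties. If $t,g\le\lambda$, then $\psi$ is the nondegenerate ground state, with a gap bounded below uniformly in $L$ and $\Delta$. If also $\Delta,\gamma\le\lambda$, then for $i\ne j$*

$$
\mathrm{Prob}(n_i\ne n_0)\le\varepsilon,\qquad 0\le\langle b_i^\dagger b_j\rangle\le Ce^{-|i-j|}.
$$

*(b) Fix any $U>0$, $\mu\in\mathbb R$, $0<t\le g$ and $\varepsilon>0$, and set $\gamma=g^2/\Delta$. There are $\Delta_0,L_0$ such that, for $\Delta\ge\Delta_0$, $L\ge L_0$ and all sites $i,j$,*

$$
(1-\varepsilon)\frac{2d\Delta}{U}\le\langle b_i^\dagger b_j\rangle\le(1+\varepsilon)\frac{2d\Delta}{U}. \tag{3}
$$

Choose any Mott lobe, fix $t\le g<\lambda$, and increase $\Delta$ from the Hermitian point $\Delta=g$. The state is a Mott insulator up to $\Delta=\lambda$. Beyond $\Delta_0$ its condensate fraction is at least $(1-\varepsilon)/(1+\varepsilon)$. A transition therefore occurs at a finite, nonzero imbalance, although no energy level moves.

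The proof of (b), given in the Supplemental Material, treats the Husimi function of $\psi$ as a classical reflection-positive field. Pair creation fixes the amplitude of this field and makes it stiff, but leaves one angle free. Hopping selects two values of that angle through destructive interference between paths. A Peierls argument then gives long-range order.

***Phase diagram of the chain.—*** Now take $d=1$, $n_i\in\{0,1\}$ and any real $\gamma$. Restricting to occupations $n_0,n_0+1$, as in Ref. [2], only rescales the couplings and shifts $\mu$. The quasiparticle energies are [3]

$$
E_k=\sqrt{\xi_k^2+4\Delta\gamma\sin^2k},\qquad \xi_k=-2t\cos k-\mu. \tag{4}
$$

Fermionic antisymmetry forces the factor $\sin k$, which is missing from the Bloch matrix of Ref. [2]. Real modes always survive near $k=0$ or $\pi$. The completely broken regime identified there with the Mott insulator therefore does not occur.

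We choose $E_k\ge0$ or $E_k\in-\mathrm i\mathbb R_+$ and consider the quasiparticle vacuum. In the even sector it minimizes the real part of the energy and maximizes the imaginary part.

**Theorem 2.** *In this state of the infinite hard-core chain, for all $t,\Delta>0$ and $\gamma\in\mathbb R$, the limit $\lim_{r\to\infty}|\langle b_0^\dagger b_r\rangle|$ is positive if $|\mu|<2t$ and zero if $|\mu|>2t$.*

In particular, order survives the exceptional line $\gamma=0$, where Ref. [2] predicts a normal liquid. For $\gamma>0$ the theorem agrees with the observation in Ref. [7] that such transformations do not produce transitions in one dimension. The line $\gamma=-\Delta$ is the model of Ref. [4], and we claim no priority there.

***Experimental realization.—*** By Eq. (2), number-conserving observables in $\psi$ can be obtained from measurements on the Hermitian state $\Omega$, by weighting each shot with $(\Delta/g)^N$. This includes the momentum distribution. The sampling cost grows exponentially with volume, so the method suits only small lattices.

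In summary, pairing imbalance alone condenses a Mott insulator in every dimension $d\ge2$, and it cannot do so in the hard-core chain. We have not determined the location or order of the transition. Condensation in $d\ge2$ for $\Delta\gamma<t^2$ remains open, as does the chain at finite $U$.

## References

1. S. Vishveshwara and D. M. Weld, Phys. Rev. A **103**, L051301 (2021).
2. C. Li, Y. Wu, and W.-M. Liu, arXiv:2309.11670.
3. C. Li, X. Z. Zhang, G. Zhang, and Z. Song, Phys. Rev. B **97**, 115436 (2018).
4. J.-J. Luo and V. Meden, arXiv:2606.07275.
5. K. Yamamoto and Y. Yanase, arXiv:2609.29082.
6. M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).
7. N. Matsumoto, K. Kawabata, Y. Ashida, S. Furukawa, and M. Ueda, Phys. Rev. Lett. **125**, 260601 (2020).
8. D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006), Theorem 1.
9. H. Finner, Ann. Probab. **20**, 1893 (1992).
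10. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
11. J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
12. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
13. H. Widom, Adv. Math. **21**, 1 (1976).
14. M. F. Atiyah and I. M. Singer, Publ. Math. IHÉS **37**, 5 (1969).
15. A. Yu. Kitaev, Phys. Usp. **44**, 131 (2001).

---

# Supplemental Material

## I. Similarity transformation

We set $U=1$. The off-diagonal part of $H$ is bounded by a multiple of $N+V$, while the diagonal part grows like $N^2$. Hence $H$ has compact resolvent.

Let $a_N$ be the norm of the $N$-particle component of an eigenvector. For large $N$ the eigenvalue equation gives
$$a_N\le(C_L/N)(a_{N-2}+a_N+a_{N+2}).$$
Taking suprema over tails shows that $a_N$ decays faster than any exponential. This decay is preserved by $S^{\pm1}$ and by exponentials of linear forms in $b,b^\dagger$. So $S$ is a bijection between the eigenvectors of $H_g$ and $H$, and the conjugations used below are legitimate.

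The off-diagonal elements of $-H$ are nonnegative. All Dyson expansions below are therefore sums of nonnegative path weights. Bounds on them can be proved with a cutoff on occupations, which is then removed by monotone convergence.

## II. Mott-insulator phase

Put $\bar v(n)=v(n)-v(n_0)$. It is bounded below by a positive multiple of $(n-n_0)^2$.

**Gap.** Yarotsky's theorem [8] concerns a translation-invariant sum of diagonal local terms $h_x$, possibly unbounded, each with a nondegenerate product ground state of energy zero and gap at least one. Perturb it by finite-range symmetric forms with $\pm\phi_x\le\alpha h_x+\beta$. For small $\alpha,\beta$, depending only on dimension and range, the ground state on a torus is nondegenerate and has a volume-independent gap.

This applies to $H_g$ for small $t,g$, with $h_x$ proportional to the sum of $\bar v$ over a unit cube. By continuity from $t=g=0$, the ground state has the parity of $n_0V$, which is even. Equation (2) transfers the conclusion to $H$.

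**Cells.** Let $|\mathbf n_0\rangle$ be the uniform configuration and $E_0$ the ground energy. Componentwise, $|\mathbf n_0\rangle$ is at most a multiple of $\Omega$. By dominated convergence, $e^{-T(H-E_0)}|\mathbf n_0\rangle$ tends in norm to a multiple of $\psi$.

Expectation values are thus limits of ratios of path sums on $[-T,T]$. Paths begin and end at $\mathbf n_0$, and are generated by $H$ before time zero and by $H^\dagger$ afterwards. The operator $b_i^\dagger b_j$ inserts two single-site jumps at time zero, which we call sources.

Divide space-time into cells, each a site times an interval of length $\tau$, with time zero at the middle of an interval. Assign to a cell the factor $e^{-\int\bar v}$. For each bond jump touching it, assign also its bosonic factor and the square root of the coupling. A cell is *active* unless $n\equiv n_0$ throughout it. Inactive cells have weight one.

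A cell's weight is a function of its two end occupations and of the lists of jumps on its $2d$ bonds. Its squared $L^2$ norm is at most $\sum_{n,n'}e^{-\tau A}(n,n')$. Here $A$ has diagonal entries $2\bar v(n)$, and entries $-4d\lambda\max(n,n')$ for $|n-n'|=1$.

For $\lambda\le1$ and $s\le\tau$, the function $F_s(n)=e^{C_\tau s-sn}$ satisfies $\partial_sF+AF\ge0$ when $C_\tau$ is large. Hence $\sum_{n'}e^{-sA}(n,n')\le F_s(n)$. The norm is therefore finite, also for a cell containing a source.

As $\lambda\to0$, the bound on the active part of the squared norm tends to $\sum_{n\ne n_0}e^{-2\tau\bar v(n)}$, by dominated convergence. Choosing $\tau$ large and then $\lambda$ small makes the norm of a source-free active cell smaller than any given $\delta$.

**Clusters.** Let $X$ be a connected component of active cells. Its boundary variables are fixed, and every other variable belongs to exactly two cells. The generalized Cauchy–Schwarz inequality [9] bounds its total weight by the product of the cell norms. Resetting $X$ to $n_0$ leaves an admissible path. Consequently
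$$\mathrm{Prob}(n_i\ne n_0)\le\sum_{X\ni(i,0)}\delta^{|X|}.$$

Bond jumps preserve the parity of $N$, so a component containing one source contains both. Thus
$$\langle b_i^\dagger b_j\rangle\le C\sum_{X\ni(i,0),(j,0)}\delta^{|X|-2}.$$
The number of connected sets containing a given cell grows at most exponentially with their size. Taking $\delta$ small proves Theorem 1(a). ∎

## III. Reflection positivity

In Secs. III–VII we fix $\mu$ and $0<t\le g$, take $\Delta\ge g$, and write
$$\nu=2d\Delta,\qquad \nu_0=2dg,\qquad Z(\Delta)=\|\psi\|^2,\qquad \rho=\langle N\rangle/V.$$
Constants $C$ depend only on $d,t,g,\mu$. Bounds containing $\Delta^{\pm C}$ are meant for large $\Delta$, uniformly in $L$.

Let $c(n)=\psi(n)/\prod_i\sqrt{n_i!}$ and $\Psi(z)=\sum_nc(n)\prod_iz_i^{n_i}$. The Husimi distribution is
$$d\mathbb P=Z^{-1}|\Psi(z)|^2\prod_ie^{-|z_i|^2}d^2z_i/\pi.$$
Write $b_i=(x_i+\mathrm ip_i)/\sqrt2$. For $\beta>0$ and real $h$, Gaussian integration gives

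$$
\mathbb E\,z_i\bar z_j=\langle b_i^\dagger b_j\rangle+\delta_{ij},\qquad
\mathbb E\,e^{(1-1/\beta)|z|^2}=\beta^V\frac{Z(\beta\Delta)}{Z(\Delta)},\qquad
\mathbb E\,e^{2\sqrt2\,h\cdot\mathrm{Re}\,z}=e^{|h|^2}\langle e^{2h\cdot x}\rangle. \tag{S1}
$$

Define $\zeta_j=z_j$ on even sites and $\zeta_j=\bar z_j$ on odd sites. We claim that the law of $\zeta$ is reflection positive across planes bisecting bonds.

A bond crossing such a plane contributes to $-H_g$ the term
$$\tfrac{g+t}2(b+b^\dagger)\otimes(b+b^\dagger)+\tfrac{g-t}2(b-b^\dagger)\otimes(b-b^\dagger).$$
The matrices are real and both coefficients are nonnegative. This is the only use of $t\le g$.

By the Trotter formula, $e^{-TH_g}$ preserves the closed cone of vectors $\sum_af_a\otimes f_a$ with real $f_a$, the cone used in Ref. [10]. The vacuum belongs to this cone. Hence so do $\Omega$ and, because $S$ factorizes, $\psi$.

The reflection exchanges the sublattices, so $\Psi=\sum_aF_a(\zeta_{\rm left})\overline{F_a(\zeta_{\rm right})}$. Then $|\Psi|^2$ has the same form, with functions $F_a\bar F_b$. This proves the claim.

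We may therefore use the **chessboard estimate** [11]. Tile the torus by congruent boxes, with an even number in each direction. For an event $A$ in one box, let $\mathfrak z(A)$ be the probability that all its reflected copies occur, raised to the power $1/(\text{number of boxes})$. Events in distinct boxes then satisfy

$$
\mathbb P(A_1\cap\dots\cap A_m)\le\prod_k\mathfrak z(A_k). \tag{S2}
$$

## IV. Norm and density

**Lemma 1.** *For $\Delta\ge g$ we have $\rho\le\nu+C$ and $Z\le e^{\nu V}(\Delta/g)^{CV}$. For large $\Delta$ we have $Z\ge e^{\nu V}\Delta^{-CV}$.*

*Upper bounds.* Let $G=\sum_{\langle ij\rangle}(x_i-x_j)^2$. Completing squares gives
$$P+P^\dagger=\sum_{\langle ij\rangle}(x_ix_j-p_ip_j)\le d(2N+V)-G/2.$$
The vacuum trial state shows $E_0\le0$. Since $\gamma\le g$, the Hermitian part of $H-E_0$ obeys

$$
\mathrm{Re}(H-E_0)\ge\tfrac12\sum_in_i(n_i-\nu)+\tfrac\Delta4G-C(N+\nu V). \tag{S3}
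$$

The left side has zero expectation in $\psi$. Hence $\rho(\rho-\nu)\le2C(\rho+\nu)$, which gives $\rho\le\nu+C'$. Integrating $\Delta\,\partial_\Delta\ln Z=\rho V$ from $Z(g)=1$ gives the upper bound on $Z$.

*Path representation.* Let $u(s)$ solve $\dot u=u^2$ with $u(0)=\nu_0$, and define $T$ by $u(T)=\nu$. Then
$$T\le1/\nu_0,\qquad\int_0^Tu\,ds=\ln(\nu/\nu_0),\qquad\int_0^Tu^2ds=\nu-\nu_0.$$
Put $\Delta_s=u(s)/2d$. Expand $\Omega=e^{-T(H_g-E_0)}\Omega$ in paths $\omega=(n(s))_{s\le T}$, and telescope $(\Delta_s/g)^{N(s)/2}$ along each path. This expresses $c(n)$ as the integral, over paths ending at $n$, of

$$
W(\omega)=\frac{\Omega(n(0))}{\prod_i\sqrt{n_i(0)!}}\,
\exp\Big\{\int_0^T\Big[E_0+\tfrac u2N-\sum_iv(n_i)\Big]ds\Big\}\prod_{\rm jumps}(\text{amplitude}). \tag{S4}
$$

The amplitudes are $\Delta_s$ for pair creation, $tn_i$ for a hop out of $i$, and $(g^2/\Delta_s)n_in_j$ for pair annihilation. Occupations are taken just before the jump.

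*Lower bound.* From $H_g\ge\frac14\sum n_i^2-CV$ we get $E_0\ge-CV$ and $\langle\Omega|\sum n_i^2|\Omega\rangle\le CV$. Only $e^{O(V)}$ configurations have $\sum n_i^2\le2CV$, and they carry at least half the probability. One of them, $m$, therefore has $\Omega(m)/\prod\sqrt{m_i!}\ge e^{-C'V}$.

The overlap with a normalized coherent state gives $\sqrt Z\ge e^{-\nu V/2}\sum_nc(n)\nu^{N/2}$. Keep only paths that start at $m$ and contain only pair creations, and telescope $u(s)^{N(s)/2}$. Each jump now has weight $u^2/2d$, so

$$
\sum_nc(n)\nu^{N/2}\ge e^{\nu V/2-CV}\;\mathbb E_{\rm Poi}\exp\int_0^T\sum_i[un_i-v(n_i)]\,ds .
$$

Here pairs are created on each bond by independent Poisson processes of rate $u^2/2d$. Thus $n_i(s)-m_i$ is Poisson with mean $u(s)-\nu_0$. Also
$$un-v(n)=\tfrac12u^2-\tfrac12(n-u)^2+(\mu+\tfrac12)n.$$
By Jensen's inequality the Poisson average is at least $\exp[V\int(u^2/2-Cu)ds]$. Altogether $\sqrt Z\ge e^{\nu V/2}\Delta^{-CV}$. ∎

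## V. Amplitude and stiffness

Fix $0<\varepsilon<1$. Call a site *small* if $|\zeta_i|<(1-\varepsilon)\sqrt\nu$. Call a bond *steep* if $|\zeta_i-\zeta_j|>\Delta^{1/4}$.

**Lemma 2.** *For tilings by single sites and by dimers, respectively,*
$$\mathfrak z(\text{small})\le\Delta^Ce^{-\varepsilon^2\nu},\qquad \mathfrak z(\text{steep})\le\Delta^Ce^{-\Delta^{1/4}}.$$

*Proof.* Take $\beta=1-\varepsilon$ in (S1). By Markov's inequality and Lemma 1, the probability that all sites are small is at most
$$e^{\beta(1-\beta)\nu V}Z(\beta\Delta)/Z(\Delta)\le e^{-\varepsilon^2\nu V}\Delta^{CV}.$$

For the second bound, let $X=\sum_{\langle ij\rangle}\sigma_{ij}(x_i-x_j)=h\cdot x$ with $|\sigma_{ij}|\le1$, so that $|h_i|\le2d$. Conjugation by $e^X$ replaces $p_i$ by $p_i+\mathrm ih_i$, and $n_i$ by
$$\tilde n_i=n_i-h_i^2/2+\mathrm ih_ip_i.$$
It affects the Hermitian part of $H$ in three ways.

- The interaction satisfies $\mathrm{Re}\,\tilde n_i^2=(n_i-h_i^2/2)^2-h_i^2p_i^2\ge n_i^2-C(n_i+1)$.
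- The Hermitian quadratic terms change by constants of order $\nu V$.
- The anti-Hermitian term $\frac{\mathrm i}2(\Delta-\gamma)\sum_{\langle ij\rangle}(x_ip_j+p_ix_j)$ produces $-\frac12(\Delta-\gamma)$ times the sum of the $2d$ unit translates of $X$.

Each translate is at most $G/4d+d^2V$, so the last contribution is absorbed by the terms $\Delta G/4$ and $C\nu V$ in (S3). Thus $e^XHe^{-X}$ satisfies (S3) with $G$ omitted.

Its eigenvector $\phi=e^X\psi$ therefore has density at most $\nu+C$. Since $\mathrm{Re}\,\tilde n_i\le n_i$, we obtain $\Delta\,\partial_\Delta\ln\|\phi\|^2\le(\nu+C)V$.

At $\Delta=g$, (S1) and $2\sqrt2\,h\cdot\mathrm{Re}\,z\le4|h|^2+|z|^2/2$ give $\|e^X\Omega\|^2\le e^{CV}Z(2g)\le e^{C'V}$. Integrating in $\Delta$ and dividing by the lower bound on $Z$, we find

$$
\mathbb E\exp\Big[2\sqrt2\sum_{\langle ij\rangle}\sigma_{ij}\,\mathrm{Re}(\zeta_i-\zeta_j)\Big]\le\Delta^{CV}. \tag{S5}
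$$

Let $Q=\sum_j(-1)^jn_j$, where $(-1)^j$ is the sublattice sign. The unitary $e^{\mathrm i\pi Q/2}$ rotates all $\zeta_j$ by a right angle and reverses the sign of $t$. It leaves $Z$ and $E_0$ unchanged, and (S3) does not depend on that sign. So (S5) also holds for imaginary parts.

If all $V/2$ dimers are steep, then $\sum|\mathrm{Re}(\zeta_i-\zeta_j)|$ or $\sum|\mathrm{Im}(\zeta_i-\zeta_j)|$ over the dimers is at least $\Delta^{1/4}V/4$. Summing over the signs $\sigma$ bounds this probability by $2^{1+V/2}\Delta^{CV}e^{-\Delta^{1/4}V/\sqrt2}$. ∎

## VI. Phase locking

The effect that selects the angle is smaller than the errors $\Delta^{CV}$ above, so it needs a separate argument. Fix a tiling by parallel dimers. Let $A_\alpha$ be the event that $|\arg\zeta_i-\alpha|\le\eta$ (mod $2\pi$) at every site and $\frac12\le|z_j/z_i|\le2$ on every dimer.

**Lemma 3.** *There are $a,\eta>0$, independent of $\Delta$ and $L$, such that $\mathbb P(A_\alpha)\le2e^{-aV}$ whenever $|\cos\alpha|\le1-\varepsilon$ and $\Delta$ is large.*

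*Step 1: a positive measure.* Let
$$f(\theta)=\frac1{5-4\cos\theta}=\frac13\sum_{k\in\mathbb Z}2^{-|k|}e^{\mathrm ik\theta},$$
so that $0<f\le f(0)=1$. Let $\chi(r)$ be the indicator of the condition on the radii $r_i=|z_i|$. Put $I(\alpha)=\mathbb E[\chi\prod_if(\arg\zeta_i-\alpha)]$. Then $\mathbb P(A_\alpha)\le f(\eta)^{-V}I(\alpha)$.

Expand $\Psi$ by (S4) and $\bar\Psi$ in its coefficients, and integrate over the angles. With $n=n(T)$, this gives

$$
I(\alpha)=\int e^{\mathrm i\alpha[Q(n)-Q(n')]}d\mathfrak m,\qquad
d\mathfrak m=\frac{W(d\omega)\,c(n')\chi(r)}Z\prod_i\frac{2^{-|n_i-n_i'|}}3r_i^{n_i+n_i'}e^{-r_i^2}\,2r_i\,dr_i .
$$

The measure $\mathfrak m$ on $(\omega,n',r)$ is positive and has mass $I(0)\le1$.

*Step 2: many dimers are regular.* Define
$$Y_i=\tfrac14\int_0^T(n_i(s)-u(s))^2ds+\#\{\text{jumps that lower }n_i\}.$$
Let $\psi_Y$ be the vector obtained by inserting $e^{\sum Y_i}$ in (S4). Cauchy–Schwarz in the Gaussian integral gives $\int e^{\sum Y_i}d\mathfrak m\le\|\psi_Y\|/\sqrt Z$.

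The vector $\psi_Y$ evolves from $\Omega$ under the generator
$$\tfrac u2N+\tfrac14\sum_i(n_i-u)^2-(H'_s-E_0),$$
where $H'_s$ is (1) with $(t,\Delta,\gamma)$ replaced by $(et,\Delta_s,e^2g^2/\Delta_s)$. Inequality (S3) holds for $H_s'$ with $u$ in place of $\nu$ and a larger $C$. So the Hermitian part of the generator is at most
$$\sum_i\big[\tfrac12u^2-\tfrac14(n_i-u)^2+C(n_i+u)\big]\le(\tfrac12u^2+C'u)V.$$
Hence $\|\psi_Y\|\le e^{\nu V/2}\Delta^{CV}$, and Lemma 1 gives $\int e^{\sum Y_i}d\mathfrak m\le\Delta^{C_1V}$.

Set $M=4(C_1+1)\ln\Delta$. Call a dimer $(i,j)$ *regular* if $Y_i+Y_j\le M$. By Markov's inequality, at least $V/4$ dimers are regular outside a set of $\mathfrak m$-measure $\Delta^{-V}$.

*Step 3: inserting a hop.* Let $J=\{s\le T:u(s)\ge\sqrt\nu\}$. Then $|J|\le\nu^{-1/2}$ and $\int_Ju\,ds=\frac12\ln\nu$.

On a regular dimer, $n_i(s)\ge u(s)/4$ throughout $J$. Suppose this failed at a time with $u(s)=u_*$. Then $n_i\le u_*/4+M\le u_*/3$ at all earlier times. On the preceding interval of length $1/u_*$ we have $u\ge u_*/2$. This would give $Y_i\ge u_*/144>M$.

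Take $i$ even, and insert a hop $i\to j$ at a time $s\in J$. The density of $\mathfrak m$ is multiplied by the following factors.

- The new jump gives $tn_i(s)\ge tu(s)/4$.
- Later jumps give at least $(1-4/\sqrt\nu)^M$.
- The potential gives $\exp[-\int_s^T(n_j-n_i+1)]\ge\exp[-|J|-4\sqrt{M|J|}]$.
- The factors at time $T$ give at least $r_j/4r_i\ge1/8$.

The second and third bounds tend to one as $\Delta\to\infty$. For large $\Delta$ the product is therefore at least $tu(s)/64$.

*Step 4: interference.* Condition $\mathfrak m$ on $n'$, $r$, $n(0)$, and all jumps except the even-to-odd hops within dimers. The remaining weight factorizes over dimers, so they are conditionally independent. Regularity of a dimer depends only on the conditioning and on its own hops.

For one dimer, let $p_k$ be the conditional probability of $k$ such hops. Let $p_k^{\rm reg}$ be the probability of $k$ hops together with regularity, which forces $k\le M$. A path with $k+1$ hops arises by insertion in at most $k+1$ ways. Step 3 gives
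$$p_{k+1}\ge\frac{t\ln\nu}{128(M+1)}\,p_k^{\rm reg}\ge\kappa\,p_k^{\rm reg}.$$
The logarithms cancel, so $\kappa\in(0,1)$ can be chosen independently of $\Delta$ and $L$.

Put $q_k=\min(p_k,p_{k+1})\ge\kappa p_k^{\rm reg}$. Pair mass $q_k/2$ at $k$ with the same mass at $k+1$. This shows
$$\Big|\sum_kp_ke^{-2\mathrm i\alpha k}\Big|\le1-(1-|\cos\alpha|)\sum_kq_k\le1-\kappa\varepsilon\sum_kp_k^{\rm reg}.$$

Each of these hops lowers $Q$ by two. Conditional independence and Step 2 now give
$$I(\alpha)\le\int(1-\kappa\varepsilon)^{\#\text{regular dimers}}\,d\mathfrak m\le(1-\kappa\varepsilon)^{V/4}+\Delta^{-V}.$$
Define $a$ by $e^{-2a}=(1-\kappa\varepsilon)^{1/4}$, and choose $\eta$ with $f(\eta)\ge e^{-a}$. ∎

## VII. Superfluid phase

Choose a finite $\eta/2$-net of the angles with $|\cos\alpha|\le1-\varepsilon$. Tile the torus by cubes of side $\ell$, a power of two, that are unions of the dimers of Sec. VI. Take $L\ge4\ell$.

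Let $B_\alpha$ impose the conditions of $A_\alpha$ within one cube. Its reflected copies intersect in $A_\alpha$, so $\mathfrak z(B_\alpha)\le2e^{-a\ell^d}$.

Call a cube *bad* if it has one of three witnesses: a small site, a steep bond touching it, or an event $B_\alpha$ with $\alpha$ in the net. Otherwise call it *good*. Let $\delta_0$ bound the sum of $\mathfrak z$ over the possible witnesses of a cube. By Lemmas 2 and 3, $\delta_0$ is arbitrarily small if we choose first $\ell$ and then $\Delta$ large.

The witnesses belong to $q=2d+2$ tilings, and each witness serves at most two cubes. If $m$ given cubes are bad, at least $m/2q$ of them have distinct witnesses in a single tiling. By (S2), this has probability at most $q2^m\delta_0^{m/2q}\le\delta^m$, where $\delta$ is arbitrarily small.

In a good cube, the $\zeta_i$ differ by at most $d\ell\Delta^{1/4}$ and have modulus at least $(1-\varepsilon)\sqrt\nu$. For large $\Delta$, their angles agree within $\eta/2$ and their moduli within a factor of two. Since no $B_\alpha$ occurs, every site of the cube satisfies
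$$|\mathrm{Re}\,z_i|\ge(1-\varepsilon)^2\sqrt\nu.$$
No bond touching a good cube is steep. The sign of $\mathrm{Re}\,z$ is therefore constant along any face-connected path of good cubes.

View the array of cubes as a box, ignoring the periodic links. Suppose the cubes containing $i$ and $j$ are not joined by a good path. Then either one of them is bad, or the bad cubes contain a minimal separating set. Such a set is connected when diagonal contacts count [12].

If this set has $m$ cubes, it lies within distance $m$ of one of the two endpoints. Otherwise, since $d\ge2$, a path could go around its bounding box. The probability that there is no good path is thus at most $\sum_{m\ge1}2(2m+1)^d(C\delta)^m$, which is below $\varepsilon$ for small $\delta$.

It follows that $\mathbb E|z_i+z_j|^2\ge4(1-\varepsilon)^5\nu$. By (S1) and Lemma 1,
$$\big[2(1-\varepsilon)^5-1\big]\nu-C\le\langle b_i^\dagger b_j\rangle\le\rho\le\nu+C.$$
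Renaming $\varepsilon$ and restoring $U$ proves Theorem 1(b). ∎

## VIII. Phase diagram of the chain

**The state.** Let $c_j$ now denote the Jordan–Wigner fermions. For $0<k<\pi$, use the basis $|0\rangle,\ \mathrm ic_k^\dagger c_{-k}^\dagger|0\rangle$. Up to a constant, the Hamiltonian is
$$\begin{pmatrix}-\xi_k&-2\gamma\sin k\\-2\Delta\sin k&\xi_k\end{pmatrix}.$$
Its eigenvector with eigenvalue $-E_k$ is $(1,w)$, where
$$w=\frac{2\Delta\sin k}{\xi_k+E_k}=\frac{\Delta}{y+\sqrt{y^2+\Delta\gamma}},\qquad y=\frac{\xi_k}{2\sin k}.$$
Extend $w$ as an odd function of $k$. For $|\mu|\ne2t$ it is a continuous map into the Riemann sphere, piecewise analytic with at worst square-root cusps.

If $|\mu|>2t$, then $w(0)=w(\pi)\in\{0,\infty\}$. If $|\mu|<2t$, then $y$ increases from $-\infty$ to $\infty$ on $(0,\pi)$. For every real $\gamma$, $|w|$ is then nonincreasing from $\infty$ to $0$. Choose $k_*\in(0,\pi)$ with $|w(k_*)|=1$.

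**Toeplitz form.** The Majorana operators $a_j=c_j+c_j^\dagger$ and $\tilde a_j=\mathrm i(c_j^\dagger-c_j)$ have two-point matrix $1+\Gamma$, with symbol
$$\Gamma(k)=\frac{-2\,\mathrm{Re}\,w\;\sigma_x+(|w|^2-1)\sigma_y+2\,\mathrm{Im}\,w\;\sigma_z}{1+|w|^2}.$$
Here $\Gamma^2=1$, the operator $\mathrm i\Gamma$ is real antisymmetric, and the Fourier coefficients are $O(|n|^{-3/2})$.

Let a superscript $\theta$ denote the rotation $c_j\to e^{\mathrm i\theta}c_j$. Put $X_j^\theta=e^{\mathrm i\theta}b_j+\mathrm{h.c.}$ and $C_\theta(r)=\langle X_0^\theta X_r^\theta\rangle$. Up to a phase, $X_0^\theta X_r^\theta=\prod_{j=0}^{r-1}\tilde a_j^\theta a_{j+1}^\theta$.

Let $\mathsf T$ be the compression of $\Gamma$ to the sites $j\ge0$, and let $\mathsf T_\theta$ be $\mathsf T$ with the direction $a_0^\theta$ removed. Then $\mathsf T_\theta$ is block Toeplitz, with symbol unitarily conjugate to $\Gamma(k)$. By Wick's theorem, $C_\theta(r)^2$ is the modulus of the determinant of its first $r$ blocks.

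Widom's theorem [13] applies to an invertible symbol $\Phi$ with $\sum_n(\|\Phi_n\|+|n|\|\Phi_n\|^2)<\infty$ whose determinant has zero winding. It states that the Toeplitz determinants, divided by the $r$th power of the geometric mean of $\det\Phi$, converge to $\det[\mathsf T(\Phi)\mathsf T(\Phi^{-1})]$. Our symbol is its own inverse and has determinant $-1$. Hence

$$
\lim_{r\to\infty}C_\theta(r)^2=\det(\mathsf T_\theta^2), \tag{S6}
$$

and this Fredholm determinant is nonzero exactly when $\ker\mathsf T_\theta=0$.

The state is reflection invariant, so $\langle b_0^\dagger b_r\rangle$ is real and equals $\frac14[C_\theta(r)+C_{\theta+\pi/2}(r)]$.

**Kernels.** The parity of the kernel dimension of a real antisymmetric Fredholm operator is a homotopy invariant [14]. Here it counts Kitaev's end modes [15]. Since the sphere is simply connected, we may deform $w$ freely on $[0,\pi]$, keeping its endpoints fixed.

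For $|\mu|>2t$, deform $w$ to a constant. Then $\Gamma=\pm\sigma_y$ and $\mathsf T_\theta$ has a one-dimensional kernel. So the original $\mathsf T_\theta$ has a kernel for every $\theta$, and $\langle b_0^\dagger b_r\rangle\to0$.

For $|\mu|<2t$, deform $w$ to $\cot(k/2)$. This pairs $\tilde a_j$ with $a_{j+1}$ and leaves only $a_0$ unpaired. So $\dim\ker\mathsf T$ is odd.

Suppose $\varphi\in\ker\mathsf T$ vanishes at site $0$. Let $D$ have symbol $(\cos k-\cos k_*)\sigma_y$. Then $D\varphi$ is supported on $j\ge0$, and $\Gamma\varphi$ on $j<0$. Therefore
$$0=\mathrm{Re}\langle D\varphi,\Gamma\varphi\rangle=\int\frac{dk}{2\pi}(\cos k-\cos k_*)\frac{|w|^2-1}{|w|^2+1}|\hat\varphi(k)|^2.$$
The weight is nonnegative, and positive near $k=0$. A one-sided $L^2$ Fourier series that vanishes on an interval is zero, so $\varphi=0$.

Evaluation at site $0$ thus embeds $\ker\mathsf T$ in $\mathbb C^2$. Having odd dimension, the kernel is spanned by one real vector $\varphi$ with $\varphi_0\ne0$.

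Choose $\theta$ so that $a_0^\theta$ points along $\varphi_0$. If $\xi\in\ker\mathsf T_\theta$, then $\mathsf T\xi$ is a multiple of $a_0^\theta$, and pairing with $\varphi$ shows that the multiple is zero. So $\xi$ is proportional to $\varphi$ and orthogonal to $a_0^\theta$, which forces $\xi=0$. On the other hand, $\varphi\in\ker\mathsf T_{\theta+\pi/2}$. By (S6),
$$\lim_{r\to\infty}|\langle b_0^\dagger b_r\rangle|=\tfrac14\sqrt{\det(\mathsf T_\theta^2)}>0.$$
This proves Theorem 2. ∎
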